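\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{Orga}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bx}{\llbracket -r, r\rrbracket^d}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\krull}{Krull}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Metabelian groups with large return probability: a short proof]{A short proof of the characterization of metabelian groups with large return probability}
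\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacoboni proved that a finitely generated metabelian group has return probability at least $\exp(-n^{1/3})$ if and only if its Krull dimension is at most one. We give a short proof of this theorem, based on textbook commutative algebra and two elementary estimates on random walks. The same proof gives the lower bound $\exp(-n^{k/(k+2)})$ in every Krull dimension $k\geq 1$, with no torsion hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group generated by $s_1,\dots,s_d$. Consider the random walk $(W_n)_{n\ge0}$ that starts at the identity $e$ and is multiplied on the right by independent increments of law
\[
\mu=\frac12\,\delta_e+\frac1{4d}\sum_{i=1}^d\bigl(\delta_{s_i}+\delta_{s_i^{-1}}\bigr).
\]
The law of $W_n$ is the convolution power $\mu^{(n)}$, and the \emph{return probability} is $p_{2n}=\mu^{(2n)}(e)$. For non-increasing positive functions, $\varphi\precsim\psi$ means that $c\varphi(Cn)\le\psi(n)$ for some constants $c,C>0$, and $\varphi\sim\psi$ means that $\varphi\precsim\psi\precsim\varphi$. Replacing $\mu$ by another symmetric probability measure with finite generating support does not change $p_{2n}$ up to $\sim$ (Pittet and Saloff-Coste \cite{PSC00}), so nothing is lost by working with this one.

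\medskip

Exponential growth forces $p_{2n}\precsim\exp(-n^{1/3})$ (\cite{HSC}). The reverse inequality holds for polycyclic groups (\cite{Alex}) and, more generally, for solvable groups of finite Pr\"ufer rank (\cite{PSC03}, \cite{KL}), but it fails for the wreath products $\Z\wr\Z$ and $(\Z/2\Z)\wr\Z^2$ (\cite{PSC02}). Among \emph{metabelian} groups, those whose derived subgroup $[G,G]$ is abelian, Jacoboni found the exact dividing line. It is given by the Krull dimension $\krull(G)$, which is essentially the dimension of $[G,G]$ as a module over the group ring of $G/[G,G]$ (see Section \ref{sec-Kd}).

\begin{ThmIntro}[Jacoboni \cite{Jac}]\label{thm-main}
For every finitely generated metabelian group $G$,
\[
\krull(G)\le1\quad\Longleftrightarrow\quad p_{2n}\succsim\exp(-n^{\frac13}).
\]
\end{ThmIntro}

The purpose of this paper is to give a simpler proof. We read Theorem \ref{thm-main} off the following two estimates, whose proofs are no longer in arbitrary dimension than in dimensions one and two.

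\begin{ThmIntro}\label{thm-lower}
Let $k\ge1$ and let $G$ be a finitely generated metabelian group with $\krull(G)\le k$. Then
\[
p_{2n}\succsim\exp(-n^{\frac k{k+2}}).
\]
\end{ThmIntro}

\begin{ThmIntro}\label{thm-upper}
Let $G$ be a finitely generated metabelian group with $\krull(G)=k\ge2$. Then
\[
p_{2n}\precsim\exp\bigl(-n^{\frac{k-1}{k+1}}(\log n)^{\frac2{k+1}}\bigr).
\]
If $[G,G]$ is torsion, then moreover $p_{2n}\precsim\exp(-n^{\frac k{k+2}})$.
\end{ThmIntro}

For $k\ge2$, the lower bound of \cite{Jac} assumes that $[G,G]$ is torsion, and Theorem \ref{thm-lower} removes this hypothesis. Upper bounds in terms of the Krull dimension are already in the published version of \cite{Jac}, and we claim no novelty for the statement of Theorem \ref{thm-upper}.

\medskip

In \cite{Jac}, the lower bound is obtained by embedding $G$ in a split group of the same dimension, building F\o lner couples for the factors of a filtration (by \cite{PSC03} in characteristic zero), assembling them, and applying the theorem of \cite{CGP01}. The upper bound is obtained by finding $\Z\wr\Z$ or a free $p$-metabelian group inside $G$. It then rests on the return probability of wreath products and on an adaptation of the work of Saloff-Coste and Zheng \cite{SCZ} on free solvable groups.

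None of these steps is needed here, and it never matters whether $G$ splits. For the lower bound, we keep the exponent sums of the generators in a box of size $r$. This has probability at least $\exp(-2n/r^2)$, and leaves only $\exp(O(r^k))$ possible endpoints. The count is made in one ring and needs no filtration. For the upper bound, we find many short independent elements in $[G,G]$ and compare $\mu$ with a walk that uses only these. That walk is abelian, and its return probability is bounded in a few lines.

\medskip

Several ideas are borrowed. Two algebraic ones come from \cite{Jac}: finding algebraically independent generators modulo an associated prime, and counting by Noether normalization, which is done there for domains of positive characteristic. Confining a projected walk and counting endpoints is a classical method, see \cite{Alex} and \cite{PSC99}; Erschler and Frisch \cite{EF} use a related one to study Poisson boundaries. Lemma \ref{lem-compare} is a discrete-time version of the trace comparison of \cite{PSC00} and \cite[Theorem 5.1]{AL}. Proposition \ref{prop-indep} is a return probability analogue of an isoperimetric inequality of Erschler and Zheng \cite[Corollary 1.2]{EZ}, who also point to earlier inequalities of Gromov and of Saloff-Coste and Zheng. We prove all of these ingredients below.

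\begin{Orga}
Section \ref{sec-Kd} lists the standard algebraic facts that we quote. Section \ref{sec-prelim} contains the two estimates on random walks. Theorem \ref{thm-upper} is proved in Section \ref{sec-upper}, and Theorems \ref{thm-lower} and \ref{thm-main} in Section \ref{sec-lower}.
\end{Orga}

\section{Krull dimension}\label{sec-Kd}

\subsection{Krull dimension of a ring}

Rings are commutative and unital. We write $\dim A$ for the supremum of the lengths of chains of prime ideals of $A$.

\begin{fac}[Noether normalization, {\cite[\S13.1]{Eis}}]\label{fac-noether}
A non-zero finitely generated algebra $A$ over a field $K$ is a finitely generated module over a polynomial subring $K[z_1,\dots,z_j]$, where $j=\dim A$. In particular, if $A$ is a domain, its fraction field has transcendence degree $\dim A$ over $K$.
\end{fac}

\begin{fac}[Dimension formula over $\Z$, see {\cite[\S15]{Mat}}]\label{fac-Q}
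If $A$ is a finitely generated ring, then $\dim(A\otimes\Q)\le\dim A-1$, with equality if $A$ is a domain of characteristic zero.
\end{fac}

\begin{fac}[{\cite[Theorem 3.1]{Eis}}]\label{fac-ass}
If $M$ is a finitely generated module over a Noetherian ring, every prime ideal that is minimal over $\Ann(M)$ is the annihilator of an element of $M$.
\end{fac}

\subsection{Krull dimension of a metabelian group}\label{ssec-meta}

Let $G=\langle s_1,\dots,s_d\rangle$ be metabelian, and set $S=\{s_1^{\pm1},\dots,s_d^{\pm1}\}$. We write $M=[G,G]$ additively. The automorphisms $X_i\colon m\mapsto s_ims_i^{-1}$ of $M$ commute, so $M$ is a module over $\Lambda=\Z[X_1^{\pm1},\dots,X_d^{\pm1}]$. It is generated by the commutators $[t,s]=tst^{-1}s^{-1}$ with $s,t\in S$. Set
\[
R=\Lambda/\Ann(M),
\]
and for $v\in\Z^d$ write $s^v=s_1^{v_1}\cdots s_d^{v_d}$ and $X^v=X_1^{v_1}\cdots X_d^{v_d}$.

By definition (Tushev \cite{Tus}), $\krull(G)$ is the deviation of the poset of normal subgroups of $G$. We only need three general properties of the deviation, for which we refer to \cite[Chapter 6]{MCR}:
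\begin{itemize}
\item a poset with a strictly increasing map to a poset of deviation $\alpha$ has deviation at most $\alpha$;
\item the deviation of a product of two posets is the larger of their deviations;
\item the submodules of a finitely generated module $M'$ over a finitely generated ring $A$ form a poset of deviation $\dim(A/\Ann(M'))$.
\end{itemize}
The submodules of $M$ are the normal subgroups of $G$ contained in $M$. The subgroups of the finitely generated $\Z$-module $G/M$ form a poset of deviation at most $1$. Finally, the map $H\mapsto(H\cap M,HM/M)$ is strictly increasing on normal subgroups. Hence
\begin{equation}\label{eq-krull}
\dim R\le\krull(G)\le\max\{\dim R,1\}.
\end{equation}

\section{Preliminaries}\label{sec-prelim}

In this section $G=\langle s_1,\dots,s_d\rangle$ is any finitely generated group. The length of an element is its word length with respect to the $s_i^{\pm1}$.

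\subsection{Comparing two walks}

\begin{lem}\label{lem-compare}
Let $\nu$ be a symmetric probability measure supported on elements of length at most $\ell$, where $\ell\ge1$. Set $\epsilon=1/(2d\ell^2)$ and $\eta=(1-\epsilon)\delta_e+\epsilon\nu$. Then $p_{2n}\le2\,\eta^{(2n+1)}(e)$.
\end{lem}

\begin{proof}
For a finitely supported real function $f$ on $G$ and a probability measure $\lambda$, write $gf=\delta_g*f$ and, in $\ell^2(G)$,
\[
\EE_\lambda(f)=\langle f-\lambda*f,f\rangle=\frac12\sum_g\lambda(g)\,\|f-gf\|^2 .
\]
In particular, $\EE_\mu(f)=\frac1{4d}\sum_i\|f-s_if\|^2$. If $g$ has length at most $\ell$, the triangle inequality gives $\|f-gf\|^2\le\ell^2\max_i\|f-s_if\|^2\le4d\ell^2\EE_\mu(f)$. Therefore $\EE_\eta(f)=\epsilon\,\EE_\nu(f)\le\EE_\mu(f)$. In other words, $b=\eta-\mu$ satisfies $\langle b*f,f\rangle\ge0$ for all $f$.

For $u\in[0,1]$, let $\mu_u=\mu+ub$ and $f_u=\mu_u^{(n)}$. These functions are symmetric. The product rule and the identity $(f*f')(e)=(f'*f)(e)$ give
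\[
\frac{d}{du}\,\mu_u^{(2n+1)}(e)=(2n+1)\,(f_u*b*f_u)(e)=(2n+1)\,\langle b*f_u,f_u\rangle\ge0 .
\]
Thus $\eta^{(2n+1)}(e)\ge\mu^{(2n+1)}(e)\ge\mu(e)\,p_{2n}\ge\frac12p_{2n}$.
\end{proof}

\subsection{Staying in a box}

We view each increment of $(W_n)$ as either a pause or a letter $s_i^{\pm1}$. Let $V_n\in\Z^d$ record the exponent sums of the letters used up to time $n$. Then $(V_n)$ is the lazy simple random walk on $\Z^d$.

\begin{lem}\label{lem-box}
For every integer $r\ge1$, we have $\p\bigl(V_0,\dots,V_n\in\bx\bigr)\ge\exp(-2n/r^2)$.
\end{lem}

\begin{proof}
The function $h(v)=\prod_i\cos(\pi v_i/2r)$ satisfies $\E[h(V_{n+1})\mid V_0,\dots,V_n]=\rho\,h(V_n)$, where
\[
\rho=\tfrac12\bigl(1+\cos(\pi/2r)\bigr)\ge1-(\pi/4r)^2\ge\exp(-2/r^2).
\]
Let $\tau$ be the first time a coordinate of the walk equals $\pm r$. Since $h(V_\tau)=0$, induction on $n$ gives $\E[h(V_n)\mathbf 1_{\tau>n}]=\rho^n$. As $h\le1$, it follows that $\p(\tau>n)\ge\rho^n$.
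\end{proof}

\section{Independent elements of metabelian groups}\label{sec-upper}

\subsection{Independent sets and return probability}

\begin{prop}\label{prop-indep}
Let $A_1,\dots,A_N$ be symmetric subsets of an abelian subgroup of $G$, written additively. Assume that each consists of $L$ elements of length at most $\ell$, where $\ell\ge1$, and that the map $(a_1,\dots,a_N)\mapsto a_1+\dots+a_N$ is injective on $A_1\times\dots\times A_N$. Then
\[
p_{2n}\le2\Bigl(\theta+\frac1L\Bigr)^N,\qquad\text{where }\ \theta=\exp\Bigl(-\frac n{dN\ell^2}\Bigr).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-compare} to the average $\nu$ of the uniform measures on the sets $A_i$. A step of the walk driven by $\eta$ does nothing with probability $1-\epsilon$. Otherwise it picks a uniform index $i$ and adds a uniform element of $A_i$.

Run this walk for $2n+1$ steps, and let $J$ be the set of indices that are never picked. For each $I\subset\{1,\dots,N\}$,
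\[
\p(J=I)\le(1-\epsilon\,\#I/N)^{2n+1}\le\theta^{\#I}.
\]
Condition on which index, if any, is picked at each step, and on all the elements added except the last one from each $A_i$ with $i\notin J$. The endpoint is then a fixed element plus $\sum_{i\notin J}a_i$, where the $a_i\in A_i$ are independent and uniform. By injectivity, it is the identity with conditional probability at most $L^{-(N-\#J)}$. Hence
\[
\eta^{(2n+1)}(e)\le\sum_I\theta^{\#I}L^{-(N-\#I)}=(\theta+1/L)^N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}

We use the notation of \S\ref{ssec-meta}. As $k\ge2$, (\ref{eq-krull}) gives $\dim R=k$. So some prime $\PP$ of $\Lambda$, minimal over $\Ann(M)$, satisfies $\dim\Lambda/\PP=k$. By Fact \ref{fac-ass}, $\PP$ is the annihilator of an element $m\in M$.

By Facts \ref{fac-noether} and \ref{fac-Q}, the fraction field of $\Lambda/\PP$ has transcendence degree $j$ over its prime field, where $j=k$ in characteristic $p>0$ and $j=k-1$ in characteristic zero. This field is generated by the $X_i$. After renumbering, we may thus assume that $X_1,\dots,X_j$ are algebraically independent in it. The elements $X^vm$, for $v\in\Z^j\subset\Z^d$, are then linearly independent over $\F_p$ or over $\Z$, according to the characteristic.

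For $r\ge1$ and $v\in\llbracket1,r\rrbracket^j$, set
\[
A_v=\begin{cases}\{aX^vm\mid a\in\F_p\}&\text{in characteristic }p,\\
\{aX^vm\mid a\in\llbracket-r,r\rrbracket\}&\text{in characteristic zero.}\end{cases}
\]
In multiplicative notation, $aX^vm=s^vm^a(s^v)^{-1}$. So all these elements have length at most $Cr$, for a constant $C\ge1$ independent of $r$. Proposition \ref{prop-indep} applies with $N=r^j$ and $\ell=Cr$, and thus with $\theta=\exp(-n/(dC^2r^{j+2}))$. Let $n$ be large.

\emph{In characteristic $p$}, we have $L=p\ge2$. Take the largest $r$ such that $2dC^2r^{k+2}\le n$. Then $\theta+1/L\le\exp(-2)+1/2\le2/3$, so
\[
p_{2n}\le2\,(2/3)^{r^k}\precsim\exp(-n^{\frac k{k+2}}).
\]
This implies the first bound of the theorem, because $\frac k{k+2}>\frac{k-1}{k+1}$. If $M$ is torsion, then $m$ has finite order and we are necessarily in this case.

\emph{In characteristic zero}, we have $L=2r+1$. Take the largest $r$ such that $dC^2r^{k+1}\log(2r)\le n$. It has the order of $(n/\log n)^{1/(k+1)}$. Then $\theta+1/L\le1/r$, so
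\[
p_{2n}\le2\exp(-r^{k-1}\log r)\precsim\exp\bigl(-n^{\frac{k-1}{k+1}}(\log n)^{\frac2{k+1}}\bigr).
\]
This completes the proof. \qed

\section{Return probability lower bounds via counting endpoints}\label{sec-lower}

We keep the notation of \S\ref{ssec-meta} and assume that $\krull(G)\le k$, with $k\ge1$. By (\ref{eq-krull}), $\dim R\le k$. The constants implied by $O(\cdot)$ do not depend on $r$ or $n$.

\subsection{Counting in the ring}

For $r\ge1$, let $E_r\subset R$ be the set of sums of at most $2^r$ monomials $X^v$ with $v\in\bx$, repetitions being allowed.

\begin{lem}\label{lem-count}
We have $\#E_r\le\exp(O(r^k))$.
\end{lem}

\begin{proof}
The elements of finite additive order in $R$ form an ideal $T$. It is finitely generated, so $qT=0$ for some integer $q\ge1$. If $qx\in T$ then $x\in T$, so $qx=0$. Thus $T\cap qR=0$. Writing $q=\prod p^a$, we obtain an embedding of rings
\[
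R\hookrightarrow(R\otimes\Q)\times R/qR=(R\otimes\Q)\times\prod_{p\mid q}R/p^aR .
\]
It suffices to bound the size of the image of $E_r$ in each non-zero factor $A$ of the last product.

Such a ring $A$ is finitely generated as a module over a polynomial ring $K[z_1,\dots,z_j]$, where
\[
\text{either}\quad K=\Q\ \text{ and }\ j\le k-1,\qquad\text{or}\quad K=\Z/p^a\Z\ \text{ and }\ j\le k.
\]
For $A=R\otimes\Q$, this follows from Facts \ref{fac-noether} and \ref{fac-Q}. For $A=R/p^aR$, apply Fact \ref{fac-noether} to $R/pR$, and lift the $z_i$ and the module generators to $A$. The lifted generators span a submodule $A_0$ with $A=A_0+pA$. Iterating, $A=A_0+p^aA=A_0$.

Let $\mathbf b$ be a column vector of module generators of $A$ whose first entry is $1$. For each $y\in\{X_1^{\pm1},\dots,X_d^{\pm1}\}$, fix a square matrix $U_y$ over $K[z_1,\dots,z_j]$ with $y\mathbf b=U_y\mathbf b$. Every $f\in E_r$ then satisfies $f\mathbf b=U\mathbf b$, where $U$ is a sum of at most $2^r$ products of at most $dr$ of the matrices $U_y$. The image of $f$ in $A$ is the first entry of $U\mathbf b$, so it is enough to count these matrices $U$. Their entries have degree $O(r)$, so $U$ is determined by $O(r^j)$ coefficients in $K$.

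If $K$ is finite, this leaves $\exp(O(r^j))$ possibilities, and $j\le k$.

If $K=\Q$, let $D$ be a common denominator for the coefficients of all the $U_y$. The sum of the absolute values of all the coefficients of a matrix is a submultiplicative norm. Let $B$ bound the norms of the $U_y$ and of the identity matrix. Each coefficient of $U$ lies in $D^{-dr}\Z$ and has absolute value at most $2^rB^{dr}$, so it takes at most $\exp(O(r))$ values. This leaves $\exp(O(r^{j+1}))$ possibilities, and $j+1\le k$.
\end{proof}

\subsection{Counting in the group}

Let $\Omega_r$ be the set of elements $m\,s^v$ of $G$ such that
\[
v\in\bx\qquad\text{and}\qquad m=\sum_{s,t\in S}f_{t,s}\cdot[t,s],\ \text{ with all }f_{t,s}\in E_r .
\]
By Lemma \ref{lem-count},
\begin{equation}\label{eq-omega}
\#\Omega_r\le(2r+1)^d(\#E_r)^{4d^2}\le\exp(O(r^k)).
\end{equation}

\begin{lem}\label{lem-endpoint}
If $V_0,\dots,V_n\in\bx$ and $drn\le2^r$, then $W_n\in\Omega_r$.
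\end{lem}

\begin{proof}
Let $v\in\bx$ and $s=s_i^{\pm1}$, and let $v'$ be obtained by adding $\pm1$ to the $i$th coordinate of $v$. To turn the word $s^vs$ into $s^{v'}$, move the last letter $s$ to the left, past the letters $t$ of $s_{i+1}^{v_{i+1}}\cdots s_d^{v_d}$. This takes at most $dr$ exchanges, each of the form
\[
g\,t\,s=\bigl(g\,[t,s]\,g^{-1}\bigr)\,g\,s\,t,
\]
where $g$ is a prefix of the word $s^v$. Such a prefix equals $s^w$ for some $w\in\bx$. Hence $s^vs=m's^{v'}$, where $m'\in M$ is a sum of at most $dr$ terms $X^w\cdot[t,s]$ with $w\in\bx$ and $s,t\in S$.

By induction, $W_n=m\,s^{V_n}$, where $m$ is a sum of at most $drn\le2^r$ such terms. Grouping them according to the pair $(t,s)$ shows that $W_n\in\Omega_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Take $r=\lceil n^{1/(k+2)}\rceil$. For large $n$ we have $drn\le dr^{k+3}\le2^r$, so Lemmas \ref{lem-box} and \ref{lem-endpoint} give
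\[
\mu^{(n)}(\Omega_r)\ge\exp(-2n/r^2)\ge\exp(-2r^k).
\]
By the symmetry of $\mu$, the Cauchy--Schwarz inequality and (\ref{eq-omega}),
\[
p_{2n}=\sum_{g\in G}\mu^{(n)}(g)^2\ge\frac{\mu^{(n)}(\Omega_r)^2}{\#\Omega_r}\ge\exp(-O(r^k))=\exp\bigl(-O(n^{\frac k{k+2}})\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

If $\krull(G)\le1$, then $p_{2n}\succsim\exp(-n^{1/3})$ by Theorem \ref{thm-lower} with $k=1$. If $\krull(G)\ge2$, then Theorem \ref{thm-upper} shows that $n^{-1/3}\log(1/p_{2n})$ tends to infinity, which rules out $p_{2n}\succsim\exp(-n^{1/3})$. \qed

\end{document}
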